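\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Ocal}{\mathcal O}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\pfrak}{\mathfrak p}
\newcommand{\Hrm}{\mathrm H}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Equivariant closures of regular conjugacy classes]
{Equivariant closures of regular conjugacy classes: a short proof of
Thomsen's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

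\begin{abstract}
Let $X$ be an equivariant embedding of a simply connected semisimple
group $G$ in positive characteristic. By a theorem of Thomsen, a regular
conjugacy class of $G$ has normal and Cohen-Macaulay closure in $X$, and
for smooth $X$ the closure is a local complete intersection. We give a
short proof which takes place on $X$ itself and needs no
compactification, resolution or vanishing theorem. A leading term
computation yields a Frobenius splitting whose iterates remove all poles
along the boundary, and this carries the properties of the Steinberg
fibers over to their closures.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$G$ be a connected, simply connected semisimple group over $k$. By an
equivariant embedding of $G$ we mean a normal variety $X$ which contains
$G$ as an open subset and to which the two-sided action of $G\times G$
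extends. Let $Z$ be the closure in $X$ of the conjugacy class of a
regular element, that is, of an element whose centralizer has dimension
equal to the rank of $G$. The closure of the unipotent variety is an
example. Thomsen \cite{Tho} proved that $Z$ is normal and Cohen-Macaulay.
For smooth $X$ he also showed that $Z$ is a local complete intersection,
and he determined its dualizing sheaf. In this paper we give a simpler
proof of these statements, for all $p$ and all $X$
(Theorems \ref{main} and \ref{lci}).

The case $X=G$ goes back to Steinberg \cite{Ste}, and both proofs start
from it. The argument in \cite{Tho} produces a Frobenius splitting of a
smooth complete toroidal embedding by restricting line bundles to a
closed orbit $G/B\times G/B$, where the Steinberg module provides a
splitting criterion. This settles the case of smooth $X$. The general case
is then reached through a projective completion, an equivariant
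resolution, an ample boundary divisor, and the results of Kempf and of
Mehta and van der Kallen on higher direct images. Lynderup and Thomsen
\cite{LynTho} follow the same route for one particular Steinberg fiber in
groups of arbitrary isogeny type.

We use none of these tools. There are three steps. First we write down an
anticanonical section $\eta$ on $G$, divisible by the equations of
$Z\cap G$, and read off from its leading term on the big cell that it
defines a Frobenius splitting $\phi$. Next, $\eta$ vanishes along the
boundary of $X$, so that $\phi$ divides the order of a pole along the
boundary by at least $p$. Hence a high power of $\phi$ takes functions
with bounded poles to regular functions. Finally, this property passes to
$Z$, where it forces normality and the Cohen-Macaulay property to extend
from $Z\cap G$ to all of $Z$. Besides Steinberg's theorem and the basic
structure theory of $G$, the proof relies only on the description of
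Frobenius splittings by sections of $\omega^{1-p}$ and on textbook facts
about local cohomology.

Several ingredients are borrowed. The section $\eta$ is Thomsen's, except
that we use the characters of simple modules in place of induced ones; it
is the verification and the use of its properties that differ. Forming
anticanonical sections as exterior products of vector fields is a familiar
device for spherical varieties, see Brion \cite{Bri}. The leading term
criterion, and the leading term of the polynomial $P$ in Lemma
\ref{leading}, can be found in Knutson \cite{Knu}; Jeffries, Pandey and
Singh \cite{JPS} use leading terms in a similar way for nilpotent
matrices. The contracting effect of $p^{-1}$-linear maps was exploited by
Anderson \cite{And}. Lemma \ref{criterion} is a variant of the known fact
that a variety which is split relative to a Cartier divisor, and is
Cohen-Macaulay outside it, is Cohen-Macaulay (\cite[Exercise 5.4]{BliSch},
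\cite[Prop.~5.5]{HaiRic}). Our version asks for no Cartier divisor, and so
it applies directly to a singular embedding.

The last section, which is not needed for the main theorem, recovers the
results of \cite{Tho} on cohomology vanishing and good filtrations.

\section{Notation}

Varieties are irreducible and separated. Fix a maximal torus $T$ of $G$
and opposite Borel subgroups $B=TU$ and $B^-=U^-T$. The roots of $U$ are
called positive, and $N$ is their number. We write $\alpha_i$, $s_i$ and
$\omega_i$, $i=1,\dots,l$, for the simple roots, simple reflections and
fundamental weights, $w_0$ for the longest element of the Weyl group, and
$\height$ for the height on the root lattice. Put
$\rho=\sum_i\omega_i$, so that $2\rho$ is the sum of the positive roots.
Let $x_i(c)$ and $\dot s_i$ be the images of
$\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ under a
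homomorphism $\SL_2\to G$ attached to $\alpha_i$.

Let $L_i$ be the simple $G$-module of highest weight $\omega_i$. Choose a
highest weight vector $v_i$, and let $v_i^*$ be the linear form which is
$1$ on $v_i$ and $0$ on the other weight spaces. Put $L=\bigotimes_iL_i$,
$v=\bigotimes_iv_i$ and $v^*=\bigotimes_iv_i^*$. The weights of $L$ lie
between $-\rho$ and $\rho$, and these two have multiplicity one. Define
functions on $G$ by
$$\delta_i(h)=v_i^*(hv_i),\qquad \delta=\delta_1\cdots\delta_l .$$
Then $\delta$ is $U^-\times U$-invariant and restricts to $\rho$ on $T$.
By the Bruhat decomposition, its zero set is the complement of $B^-B$,
which is the union of the closures of the cells $B^-s_iB$.

\subsection{The Steinberg map}

Let $\chi_i$ be the character of $L_i$ and put
$\chi=(\chi_1,\dots,\chi_l):G\to\mathbb A^l$. We fix a regular element $g$
of $G$ and write
$${\bf a}=(a_1,\dots,a_l)=\chi(g),\qquad f_i=\chi_i-a_i,\qquad
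f=f_1\cdots f_l .$$
The Steinberg fiber $\chi^{-1}({\bf a})$ is the subscheme of $G$ defined
by $f_1,\dots,f_l$.

\begin{Theorem}[Steinberg]\label{steinberg}
The scheme $\chi^{-1}({\bf a})$ is a normal Cohen-Macaulay variety of
codimension $l$ in $G$, and the conjugacy class of $g$ is dense in it.
\end{Theorem}

Indeed, by \cite[Thm.~6.11 and Thm.~8.1]{Ste} the fiber is irreducible of
codimension $l$, the class of $g$ is open in it with complement of
codimension at least two, and the $d\chi_i$ are independent along this
class. So the fiber is a complete intersection, and Serre's criterion
applies.

\subsection{The big cell}\label{cell}

Choose a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$, put
$\dot w_0=\dot s_{i_1}\cdots\dot s_{i_N}$, and define
$$u(y)=x_{i_1}(y_1)\dot s_{i_1}\cdots x_{i_N}(y_N)\dot s_{i_N}\,
\dot w_0^{-1}.$$
Moving the $\dot s_{i_j}$ to the right turns $u(y)$ into a product in
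which $y_j$ parametrizes the root subgroup of
$\beta_j=s_{i_1}\cdots s_{i_{j-1}}(\alpha_{i_j})$. Each positive root
occurs once, so $y\mapsto u(y)$ is an isomorphism $\mathbb A^N\to U$. Give
$y_j$ the degree $\height(\beta_j)$. In any $G$-module, a matrix entry of
$u(y)$ leading from weight $\mu$ to weight $\nu$ is then homogeneous of
degree $\height(\nu-\mu)$.

Interchanging $B$ and $B^-$ gives in the same way a parametrization
$u^-(z)$ of $U^-$ by variables $z_1,\dots,z_N$ of positive degrees. On $T$
we use the coordinates $t_i=\omega_i(t)$. The map
$(z,t,y)\mapsto u^-(z)\,t\,u(y)$ identifies the big cell $B^-B$ with an
open subset of affine space, with coordinate ring $k[T][y,z]$. We write
$\partial$ for the exterior product of all the coordinate vector fields
$\partial/\partial z_j$, $\partial/\partial t_i$ and
$\partial/\partial y_j$.

\section{Equivariant embeddings}

From now on $X$ is an arbitrary equivariant embedding of $G$. Let
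$X_1,\dots,X_r$ be the prime divisors of $X$ which do not meet $G$. They
are $G\times G$-stable, as this group is connected, and they meet the
smooth locus of $X$, as $X$ is normal. Let $\theta_G$ be a nonzero left
invariant section of $\omega_G^{-1}$. It vanishes nowhere, and it is also
right invariant because $G$ has no nontrivial characters. We will study
the section
$$\eta=f\,\delta\,\theta_G$$
of $\omega_G^{-1}$, and we begin with its behavior along the $X_j$.

The group $B^-\times U$ acts on $X$ and has dimension $\dim X$. A basis of
its Lie algebra thus gives $\dim X$ vector fields, whose exterior product
is a regular section $\theta$ of the anticanonical bundle of the smooth
locus of $X$.

\begin{Lemma}\label{theta}
On the big cell, the sections $\theta$, $t_1\cdots t_l\,\partial$ and
$\delta^2\theta_G$ agree up to nonzero constants.
\end{Lemma}

\begin{proof}
All three are invariant under $U^-\times U$. This is clear for the last
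one. The first is multiplied by the determinant of the adjoint action on
$\Lie(B^-\times U)$, and the second by the constant Jacobian of an
automorphism of the affine space $U^-\times U$. Both factors are
characters of a unipotent group, hence trivial. It therefore suffices to
compare the sections along $T$.

At $t\in T$ the vector fields defining $\theta$ are, up to sign, $\xi t$
and $t\zeta$, where $\xi$ and $\zeta$ run through bases of $\Lie(B^-)$ and
$\Lie(U)$. For suitable bases, independent of $t$, these are the vectors
$\partial/\partial z_j$, $t_i\,\partial/\partial t_i$ and
$\partial/\partial y_j$. This identifies the first two sections. Moreover
$t\zeta=(\Ad(t)\zeta)t$, and the determinant of $\Ad(t)$ on $\Lie(U)$ is
$\rho(t)^2=\delta(t)^2$. As $\theta_G$ is right invariant, this identifies
the first with the third.
\end{proof}

\begin{Lemma}\label{boundary}
The section $\eta$ vanishes along every $X_j$.
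\end{Lemma}

\begin{proof}
By Lemma \ref{theta}, $\eta$ is a constant multiple of
$\theta\prod_i(f_i/\delta_i)$. The $\dim X$ vector fields defining
$\theta$ are tangent to the divisor $X_j$, so $\theta$ vanishes along it.
It remains to see that $f_i/\delta_i$ has no pole along $X_j$.

The matrix coefficients of $L_i$ span a simple $G\times G$-submodule
$C\simeq L_i^*\otimes L_i$ of $k[G]$, which contains $\chi_i$ and
$\delta_i$. The valuation $\ord_{X_j}$ is $G\times G$-invariant and so
filters $C$ by submodules. Hence it has a single value $m$ on
$C\setminus\{0\}$. The function $\det_{L_i}=1$ is a homogeneous polynomial
of positive degree in elements of $C$, so $m\le0$. (The determinant serves
the same purpose in \cite{Tho}.) Thus
$\ord_{X_j}(\chi_i-a_i)\ge m=\ord_{X_j}(\delta_i)$.
\end{proof}

\section{Frobenius splitting}

An additive map $\phi$ from a commutative $k$-algebra to itself is
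\emph{$p^{-1}$-linear} if $\phi(b^ph)=b\,\phi(h)$ for all $b$ and $h$. It
is a \emph{Frobenius splitting} if in addition $\phi(1)=1$, and then
$\phi^e(h^{p^e})=h$ for all $h$ and $e$. For a module $M$ we write
$F^e_*M$ for the group $M$ on which $b$ acts as $b^{p^e}$.

\subsection{Smooth varieties}

Let $Y$ be a smooth variety. There is a canonical isomorphism
$F_*\omega_Y^{1-p}\simeq\mathcal Hom(F_*\Ocal_Y,\Ocal_Y)$, compatible with
restriction to open subsets \cite[Section 1.3]{BriKum}. Through its
$(p-1)$-th power, a rational section $\sigma$ of $\omega_Y^{-1}$ thus
defines a $p^{-1}$-linear map $\phi_\sigma:k(Y)\to k(Y)$. We need the
following standard properties.
\begin{itemize}
\item[(F1)] $\phi_{b\sigma}(h)=\phi_\sigma(b^{p-1}h)$ for $b,h\in k(Y)$.
\item[(F2)] If $\sigma$ is regular at a point of $Y$, closed or not, then
$\phi_\sigma$ preserves the local ring of that point.
\item[(F3)] If $Y$ is open in an affine space and $\sigma$ is the exterior
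product of the coordinate vector fields, then $\phi_\sigma$ sends the
monomial with all exponents equal to $p-1$ to $1$, and kills every Laurent
monomial having an exponent which is not $-1$ modulo $p$.
\end{itemize}

\begin{Lemma}\label{poles}
Suppose that $\sigma$ vanishes along a prime divisor $E$ of $Y$. Then, for
$h\in k(Y)$ and $m\in\mathbb Z$,
$$\ord_E(h)>pm\quad\Longrightarrow\quad\ord_E(\phi_\sigma(h))>m .$$
\end{Lemma}

\begin{proof}
Let $\pi$ be a uniformizer of $\Ocal_{Y,E}$. Then $\sigma=\pi\sigma'$ and
$h=\pi^{pm+1}h'$, with $\sigma'$ and $h'$ regular at the generic point of
$E$. By (F1) we have $\phi_\sigma(h)=\pi^{m+1}\phi_{\sigma'}(h')$, and
(F2) gives the claim.
\end{proof}

\subsection{Contracting splittings}

Let $A$ be a subalgebra of $A'$. We say that a Frobenius splitting $\phi$
of $A'$ \emph{contracts $A'$ to $A$} if each finitely generated
$A$-submodule $M$ of $A'$ satisfies $\phi^e(M)\subseteq A$ for all large
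$e$.

\begin{Lemma}\label{criterion}
Let $A\subseteq A'$ be the coordinate rings of an affine variety and of a
nonempty affine open subset. Suppose that a Frobenius splitting $\phi$
contracts $A'$ to $A$. If $A'$ is normal, then so is $A$. If $A'$ is
Cohen-Macaulay, then so is $A$.
\end{Lemma}

\begin{proof}
If $A'$ is normal, the normalization $\tilde A$ of $A$ is a finitely
generated $A$-submodule of $A'$. For $h\in\tilde A$ and large $e$ we get
$h=\phi^e(h^{p^e})\in\phi^e(\tilde A)\subseteq A$.

Now let $A'$ be Cohen-Macaulay, and suppose that $A$ is not. Choose
$\pfrak$ minimal among the primes for which $A_\pfrak$ is not
Cohen-Macaulay. Then there is an $i<\dim A_\pfrak$ such that the local
cohomology functor
$$\Hrm(M)=\Hrm^i_{\pfrak A_\pfrak}(M_\pfrak)$$
on $A$-modules satisfies $\Hrm(A)\ne0$. This functor commutes with direct
limits and with $F^e_*$.

The $A_\pfrak$-module $\Hrm(A)$ has finite length. To recall why, write
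the domain $A_\pfrak$ as $S/\mathfrak q$ with $S$ regular local of
dimension $n$. By local duality \cite[Section 3.5]{BruHer}, $\Hrm(A)$ is
the Matlis dual of $\operatorname{Ext}_S^{n-i}(A_\pfrak,S)$. At each
nonmaximal prime containing $\mathfrak q$, the $S$-module $A_\pfrak$ is
Cohen-Macaulay, so it has projective dimension $n-\dim A_\pfrak<n-i$ there.
The Ext module is therefore supported at the maximal ideal.

On the other hand $\pfrak$ lies outside $\Spec A'$, so $\pfrak$ generates
the unit ideal of $A'_\pfrak$ and $\Hrm(A')=0$. As $\Hrm(A)$ is finitely
generated, there is a finitely generated $A$-module $M$ with
$A\subseteq M\subseteq A'$ such that $\Hrm(A)\to\Hrm(M)$ is zero. For
large $e$, the identity of $A$ is the composite of the $A$-linear maps
\begin{equation}\label{factor}
A\xrightarrow{\ h\mapsto h^{p^e}\ }F^e_*A\hookrightarrow F^e_*M
\xrightarrow{\ \phi^e\ }A .
\end{equation}
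The functor $\Hrm$ kills the middle map. Hence $\Hrm(A)=0$, a
contradiction.
\end{proof}

\section{Frobenius splitting of equivariant embeddings}

We now show that $\eta$ defines a contracting splitting. With the notation
of Section \ref{cell}, order the monomials in $y$ and $z$ first by degree
and then lexicographically, with $y_N>\dots>y_1>z_N>\dots>z_1$. Elements
of $k[T]$ are treated as coefficients.

\begin{Lemma}\label{leading}
The leading term of $f/\delta\in k[T][y,z]$ is
$c\,y_1\cdots y_Nz_1\cdots z_N$ for a nonzero constant $c\in k$.
\end{Lemma}

\begin{proof}
Expanding the product, we see that $f$ is the character of $L$ plus a
linear combination of the characters of the modules
$L_J=\bigotimes_{i\in J}L_i$, for proper subsets $J$ of $\{1,\dots,l\}$.
In a basis of weight vectors, with weights $\mu_b$, the character of any
$L_J$ takes at $u^-(z)\,t\,u(y)$ the value
$$\sum_{b,b'}u^-(z)_{bb'}\;\mu_{b'}(t)\;u(y)_{b'b}.$$
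The summand of index $(b,b')$ is homogeneous of degree
$$2\height(\mu_{b'}-\mu_b)\ \le\
2\sum_{i\in J}\height(\omega_i-w_0\omega_i)\ \le\ 2\height(2\rho),$$
with equality throughout only if $L_J=L$, $\mu_{b'}=\rho$ and
$\mu_b=-\rho$. Since $\delta=\rho(t)$ on the big cell, we find that
$$f/\delta=P(y)\,Q(z)+\text{terms of lower degree}.$$
Here $P$ is the entry of $u(y)$ on $L$ leading from weight $-\rho$ to
weight $\rho$, and $Q$ is the entry of $u^-(z)$ leading from $\rho$ to
$-\rho$.

Up to a nonzero constant, $P$ equals $v^*(u(y)\dot w_0v)=P_N$, where
$$P_j=v^*\big(x_{i_1}(y_1)\dot s_{i_1}\cdots
x_{i_j}(y_j)\dot s_{i_j}\,v\big),\qquad P_0=1 .$$
As $\langle\rho,\alpha_i^\vee\rangle=1$, the vector $v$ generates the
standard representation of the $i$-th copy of $\SL_2$. Therefore
$x_{i_j}(y_j)\dot s_{i_j}v=y_jv+\dot s_{i_j}v$, and so
$$P_j\in y_jP_{j-1}+k[y_1,\dots,y_{j-1}].$$
By induction, the lexicographically largest monomial of $P_j$ is
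$y_1\cdots y_j$. Thus the homogeneous polynomial $P$ has leading monomial
$y_1\cdots y_N$. The same argument for $B^-$ and a lowest weight vector of
$L$ shows that $Q$ has leading monomial $z_1\cdots z_N$.
\end{proof}

For instance, when $G=\SL_2$ one has $f/\delta=yz+1-a_1t^{-1}+t^{-2}$.

\begin{Proposition}\label{splitting}
For a suitable scaling of $\theta_G$, the map $\phi=\phi_\eta$ is a
Frobenius splitting of $k(G)$. Let $V$ be a nonempty affine open subset of
$X$, and put $R=k[V]$ and $R'=k[V\cap G]$. Then $\phi$ preserves $R'$, $R$
and each ideal $f_iR'$, and it contracts $R'$ to $R$.
\end{Proposition}

\begin{proof}
By Lemma \ref{theta} and (F1), $\phi(1)$ is a nonzero constant multiple of
$$\phi_\partial\big((t_1\cdots t_l)^{p-1}(f/\delta)^{p-1}\big).$$
By (F3), only terms divisible by $(y_1\cdots y_Nz_1\cdots z_N)^{p-1}$ can
contribute. By Lemma \ref{leading} this is the leading monomial of
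$(f/\delta)^{p-1}$, so no proper multiple of it occurs, and its
coefficient is $c^{p-1}$. Hence $\phi(1)$ is a nonzero constant, which we
make equal to $1$ by scaling $\theta_G$.

The sections $\eta$ and $\eta/f_i$ are regular on $G$. So $\phi$ preserves
$R'$ by (F2), and $\phi(f_ih)=f_i\,\phi_{\eta/f_i}(h)\in f_iR'$ for
$h\in R'$ by (F1).

Let $M$ be a finitely generated $R$-submodule of $R'$. For large $e$ we
have $\ord_{X_j}(h)>-p^e$ for all $h\in M$ and all $X_j$ meeting $V$. By
Lemma \ref{boundary} we may apply Lemma \ref{poles} on the smooth locus of
$X$. Doing so $e$ times gives $\ord_{X_j}(\phi^e(h))>-1$. Thus
$\phi^e(h)\in R'$ has no pole along any prime divisor of $V$, and it lies
in $R$ because $V$ is normal. For $M=R$ we can take $e=1$, so $\phi$
preserves $R$.
\end{proof}

\section{Geometry of closures of Steinberg fibers}

Let $Z$ be the closure in $X$ of the conjugacy class of $g$. By Theorem
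\ref{steinberg} it is the closure of $\chi^{-1}({\bf a})$.

\subsection{General embeddings}

\begin{Theorem}\label{main}
For every equivariant embedding $X$ of $G$ and every regular element $g$,
the variety $Z$ is normal and Cohen-Macaulay, and $X$ is Frobenius split
compatibly with $Z$.
\end{Theorem}

\begin{proof}
Let $V$ be an affine open subset of $X$ meeting $Z$, and let $R$ and $R'$
be as in Proposition \ref{splitting}. The intersection $V\cap G$ is affine
since $G$ is. By Theorem \ref{steinberg}, the ideals of $Z$ in $R'$ and in
$R$ are
$$I'=f_1R'+\dots+f_lR'\qquad\text{and}\qquad I=R\cap I'.$$
Both are preserved by $\phi$, which proves the last assertion.

The rings $A=R/I\subseteq A'=R'/I'$ are the coordinate rings of $Z\cap V$
and of its open subset $\chi^{-1}({\bf a})\cap V$. Every finitely
generated $A$-submodule of $A'$ is the image of a finitely generated
$R$-submodule of $R'$. The splitting induced by $\phi$ therefore contracts
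$A'$ to $A$. As $A'$ is normal and Cohen-Macaulay by Theorem
\ref{steinberg}, so is $A$ by Lemma \ref{criterion}.
\end{proof}

\subsection{Smooth embeddings}

Let $Z_i$ be the scheme theoretic closure in $X$ of the hypersurface
$f_i=0$ of $G$, and let $D_i$ be the closure in $X$ of $B^-s_iB$.

\begin{Theorem}\label{lci}
For every $X$ we have $Z=Z_1\cap\dots\cap Z_l$ as schemes. If $X$ is
smooth, then $Z$ is a local complete intersection, in particular
Gorenstein, and its dualizing sheaf is
$$\omega_Z\simeq\Ocal_X\Big(-\sum_{i=1}^lD_i-\sum_{j=1}^rX_j\Big)
\Big|_Z .$$
\end{Theorem}

\begin{proof}
Let $V$ be any nonempty affine open subset of $X$, and define $R$, $R'$
and $I$ as above. The ideal of $Z_i$ in $R$ is
$I_i=R\cap f_iR'\subseteq I$. As $I$ is finitely generated, we have
$I\subseteq\sum_if_iM$ for some finitely generated $R$-submodule $M$ of
$R'$. By Proposition \ref{splitting}, $\phi^e(f_iM)\subseteq I_i$ for
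large $e$. So every $h\in I$ satisfies
$$h=\phi^e(h^{p^e})\in\phi^e(I)\subseteq I_1+\dots+I_l ,$$
which proves the first assertion.

If $X$ is smooth, the $Z_i$ are Cartier divisors. As $Z$ has codimension
$l$, it is a local complete intersection, and
$\omega_Z\simeq\omega_X(\sum_iZ_i)|_Z$ by adjunction. It remains to find
the divisor of $\eta=f\delta\theta_G$. By Lemma \ref{boundary} it is the
sum of $\sum_iZ_i$ and of positive multiples of all the $D_i$ and $X_j$.
No multiplicity exceeds one. Otherwise $\eta=\pi^2\eta'$ at the generic
point of some prime divisor, with $\pi$ a uniformizer and $\eta'$ regular,
and $1=\phi(1)=\pi\,\phi_{\eta'}(\pi^{p-2})$ would vanish there. Hence
$\omega_X^{-1}\simeq\Ocal_X(\sum_iZ_i+\sum_iD_i+\sum_jX_j)$, and the
formula follows.
\end{proof}

\begin{Remark}
When $g$ is regular unipotent, $\chi^{-1}({\bf a})$ is the unipotent
variety of $G$. Both theorems therefore apply to its closure in $X$.
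\end{Remark}

\section{Cohomology of line bundles}

The remaining results of \cite{Tho} on line bundles follow from the same
splitting.

\subsection{Cohomology vanishing}

\begin{Proposition}
Assume that $X$ is complete. Globally generated line bundles on $X$ and on
$Z$ have no higher cohomology. If $\Lcal$ is a globally generated line
bundle on $X$, then $\Hrm^0(X,\Lcal)\to\Hrm^0(Z,\Lcal)$ is surjective.
\end{Proposition}

\begin{proof}
Let $(Y,\Fcal)$ be one of $(X,\Ocal_X)$, $(X,\Ical_Z)$ and $(Z,\Ocal_Z)$,
let $\Lcal$ be a globally generated line bundle on $Y$, and let $i>0$. It
suffices to show that $\Hrm^i(Y,\Fcal\otimes\Lcal)=0$. Let $\iota$ be the
inclusion of the affine variety $Y\cap G$ in $Y$, and put
$\Fcal'=\iota_*\iota^*\Fcal\supseteq\Fcal$. Then
$\Hrm^i(Y,\Fcal'\otimes\Lcal^n)=0$ for all $n$. By Proposition
\ref{splitting}, $\phi$ acts on $\Fcal'$, and its high powers map any
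given coherent subsheaf into $\Fcal$.

The sum $\bigoplus_{n\ge0}\Hrm^i(Y,\Fcal\otimes\Lcal^n)$ is a finitely
generated module over the symmetric algebra of $\Hrm^0(Y,\Lcal)$, because
the total space of $\Lcal^{-1}$ is proper over the spectrum of that
algebra. So there is a coherent sheaf $\Mcal$ between $\Fcal$ and $\Fcal'$
such that
$\Hrm^i(Y,\Fcal\otimes\Lcal^n)\to\Hrm^i(Y,\Mcal\otimes\Lcal^n)$ is zero
for all $n\ge0$. As in \eqref{factor}, and by the projection formula, the
identity of $\Fcal\otimes\Lcal$ factors for large $e$ through the map
$$F^e_*(\Fcal\otimes\Lcal^{p^e})\to F^e_*(\Mcal\otimes\Lcal^{p^e}),$$
which induces zero on $\Hrm^i$.
\end{proof}

\subsection{Canonical Frobenius splittings}

A Frobenius splitting of a $G$-variety is \emph{canonical} if it is
$T$-invariant and, for each $i$, its translate by $x_i(c)$ is a polynomial
of degree less than $p$ in $c$. Here scalars act on $p^{-1}$-linear maps
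through the argument. By a theorem of Mathieu
\cite[Thm.~4.2.13]{BriKum}, the space of sections of a $G$-linearized line
bundle on a canonically split $G$-variety has a good filtration. The
verification below is essentially the one in \cite{Tho}.

\begin{Proposition}
The splitting of $Z$ induced by $\phi$ is canonical for the conjugation
action of $G$. Hence $\Hrm^0(Z,\Lcal)$ has a good filtration for each
$G$-linearized line bundle $\Lcal$ on $Z$.
\end{Proposition}

\begin{proof}
The factors $f$ and $\theta_G$ of $\eta$ are invariant under conjugation
by $G$, and $\delta$ is invariant under conjugation by $T$. Moreover
$$\delta\big(x_i(-c)\,h\,x_i(c)\big)=v^*\big(x_i(-c)hv\big)$$
has degree at most one in $c$, since
$\rho-m\alpha_i=s_i(\rho+(m-1)\alpha_i)$ is not a weight of $L$ for
$m\ge2$. Thus the translate of $\eta^{p-1}$ by $x_i(c)$, and with it the
translate of $\phi$, has degree less than $p$. Its coefficients are linear
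combinations of translates of $\phi$, so they preserve $\Ocal_X$ and
$\Ical_Z$ and descend to $Z$.
\end{proof}

\end{document}
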